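\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ud}{\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\one}{\mathbf 1}
\newcommand{\heat}{\mathrm e^{\epsilon\Delta}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}

\title{Rearranged Stochastic Heat Equation with a Measurable Mean-Field Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

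\begin{document}

\begin{abstract}
We prove a Veretennikov theorem on the space of probability measures on the line. A McKean--Vlasov drift is added to the rearranged stochastic heat equation, with or without the entropy term that represents an idiosyncratic Brownian motion. The drift is regular in the position, but only bounded and Borel in time and in the measure. We show that the equation has a pathwise unique strong solution from every initial law with a finite moment of order larger than ten. All bounded pointwise approximations of the drift select this solution. The proof rests on a dimension-free estimate for a scheme of ordered particles: the growth rate of its derivative flow is only logarithmic in the Lipschitz constant of the drift.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From the entropic rearranged SHE to McKean--Vlasov diffusions}
The rearranged stochastic heat equation (SHE) of Delarue and Hammersley \cite{DH} defines a diffusion $(\mu_t)_{t\ge0}$ on $\mathcal P_2(\R)$ through the quantile function $X_t:(0,1)\to\R$ of $\mu_t$. Delarue and Likibi Pellat \cite{DLP} added to it a descent along the gradient of the entropy. This term lets the heat flow act on $\mu_t$, and so represents an idiosyncratic Brownian motion. Both models take the form
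\begin{equation}\label{eq:free}
\ud X_t=\Big(4X_t'-\frac{\kappa}{X_t'}\Big)'\ud t+\ud W_t+\ud\eta_t,
\end{equation}
with $\kappa=0$ in \cite{DH} and $\kappa=1/2$ in \cite{DLP}. Primes are derivatives in the label $y\in(0,1)$. (These papers use even functions of $\mathbf x\in\R/\mathbb Z$, and the factor $4$ comes from setting $y=2|\mathbf x|$.) The reflection $\eta$ keeps $X_t$ non-decreasing. The $k$-th Fourier mode of the noise $W$ has intensity $k^{-\lambda}$. We take $\lambda\in(1/2,1)$, the range in which the smoothing estimate of \cite{DH} is integrable in time.

This noise is meant to do for measure-valued equations what Brownian motion does for ordinary differential equations, and \cite{DLP} is presented as a first step toward McKean--Vlasov diffusions driven by it. In finite dimension, the benchmark is the theorem of Zvonkin and Veretennikov \cite{Zvo,Ver}: an additive Brownian motion gives a pathwise unique strong solution for any bounded Borel drift. We establish its counterpart for the equation
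\begin{equation}\label{eq:main}
\ud X_t=\Big(4X_t'-\frac{\kappa}{X_t'}\Big)'\ud t+b(t,\mu_t)(X_t)\,\ud t+\ud W_t+\ud\eta_t,
\qquad \mu_t=\mathrm{Leb}\circ X_t^{-1},
\end{equation}
in which $b(t,\mu)(z)$ is the velocity of a particle at $z\in\R$ when the population is $\mu$. Our only assumption on $b$ is that
\begin{equation}\label{eq:B}
b:[0,T]\times\mathcal P_2(\R)\longrightarrow\cK\quad\text{is bounded and Borel,}
\end{equation}
where $\cK$ is any separable Hilbert space continuously embedded in $\mathcal C^2_b(\R)$. For instance, $\cK$ may be $\R\oplus H^3(\R)$ or a periodic Sobolev space. No continuity in $\mu$ and no structure of the interaction are required. The drift may thus jump when the variance, a quantile or the entropy of $\mu$ crosses a threshold.

Our main result, Theorem~\ref{thm:main}, states that \emph{under \eqref{eq:B}, equation \eqref{eq:main} has a pathwise unique strong solution from every initial law with a finite moment of some order $q>10$.} Dirac masses are allowed. Corollary~\ref{cor:stab} shows that the solution depends continuously on $b$ for bounded pointwise convergence.

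These properties are due to the noise. If $W$ is removed and $b(t,\mu)$ is the constant field $\vartheta(m)$, with $m$ the mean of $\mu$, then $\dot m=\vartheta(m)$. Started from $0$, this equation has no solution for $\vartheta=1-2\cdot\one_{[0,\infty)}$ and infinitely many for $\vartheta(m)=1\wedge\sqrt{|m|}$.

\subsection{From a logarithmic derivative estimate to pathwise uniqueness}
Weak existence follows from Girsanov's theorem, so the issue is pathwise uniqueness. Zvonkin's transformation would require second derivatives for the Kolmogorov equation of \eqref{eq:free}, whose drift is singular and reflected. Our argument needs estimates on first derivatives only.

We replace \eqref{eq:free} by a system of $n$ ordered particles, and $b$ by a smooth drift with Lipschitz constant $L$ in the measure. Gronwall's lemma bounds the derivative of the flow by $\mathrm e^{Lt}$. We prove instead a bound of order $L^{C\Lambda}$, uniformly in $n$, where $\Lambda$ is time measured by an intrinsic clock (Proposition~\ref{prop:growth}). Two facts are behind this.
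\begin{enumerate}
\item Perturbations of the form $\phi(X_t)$ have finite energy for the linearized equation, in spite of its singular coefficient. Consequently, the derivative of the flow is controlled by the \emph{time integral} of the derivative of the drift, however large the integrand is.
\item This integral splits into about $\log L$ martingales, one for each dyadic time scale. Bismut's formula bounds each of them in terms of the conditional variance of the drift at that scale. These variances are summable because the drift is bounded. The integral thus has variance of order $\log L$, whereas estimating the scales separately would give $(\log L)^2$, which is too large.
\end{enumerate}
We then smooth $b$ by running the driftless semigroup for a time $\tau$. This gives $L\le C\tau^{-1}$, and the error, once integrated in time along a solution, is a positive power of $\tau$. For small $\Lambda$, this power beats $L^{C\Lambda}$. Any two solutions are therefore close to one and the same process.

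\subsection{Connection with the existing literature}
Drifted versions of \eqref{eq:free} with $\kappa=0$ are solved in \cite{DH2,DO}, under regularity assumptions in the measure argument. For irregular interactions, the results on regularization by a common noise that we know of concern weak solutions. Marx \cite{Marx} obtains weak well-posedness with another infinite-dimensional noise, by means of Girsanov's theorem. Finite-dimensional common noises are studied in \cite{HSS,CJ}. Cardaliaguet and Jourdain \cite{CJ} treat measurable functions of the conditional mean, show that existence may fail for functions of the conditional variance, and ask about strong solutions and general interactions. Theorem~\ref{thm:main} gives both for the noise \eqref{eq:free}; it says nothing about the additive noise of \cite{CJ}.

In Hilbert spaces, Da Prato, Flandoli, Priola and R\"ockner \cite{DFPR} prove pathwise uniqueness for bounded Borel perturbations of a linear equation with cylindrical noise, from almost every initial point. A convex potential is added in \cite{DFRV}, again with an exceptional set of initial points. Both proofs rest on Sobolev estimates under an explicit reversible measure, and we know of no such measure for \eqref{eq:free}. For semilinear equations with H\"older drift, see \cite{ABOS,ABGS}.

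Several of our tools are borrowed. The integration by parts formula is that of \cite{Bis,EL}, with adapted weights as in \cite{Tha}. Dyadic decompositions of time integrals go back to \cite{Dav,Le}. Logarithmic estimates for rough flows appear in \cite{CDL}, and the gain of a square root through a square function in \cite{BJ}. Comparing a solution with a flow by telescoping is an argument of \cite{Sha}. Subtracting the integrated forcing is in the spirit of \cite{Doss,Sus}. The special role of the directions $\phi(X_t)$, which are orthogonal to the reflection, was noticed in \cite{DH3}.

\subsection{Organization}
Section~\ref{se:2} defines solutions. Section~\ref{se:3} introduces the particle scheme and proves its convergence. The derivative flow is estimated in Section~\ref{se:4}. Section~\ref{se:5} contains the proofs of uniqueness and existence, and the main statement, Theorem~\ref{thm:main}.

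\section{Preliminaries}\label{se:2}

\subsection{Notations}
We fix $\kappa\in\{0,1/2\}$, $\lambda\in(1/2,1)$ and $T,K>0$, and we set
\[
\gamma:=\frac{1+\lambda}{2}<1,\qquad \beta(u):=4u-\frac\kappa u .
\]
Terms carrying the factor $\kappa$ are omitted when $\kappa=0$. Unless a subscript indicates otherwise, the constants $C$ depend only on $\lambda$, $K$ and $T$.

\step{Quantile functions.}
Let $I=(0,1)$. The norm and the inner product of $L^2(I)$ are $|\cdot|$ and $\langle\cdot,\cdot\rangle$, the supremum norm is $|\cdot|_\infty$, and $y$ also denotes the identity function on $I$. Let $\cU\subset L^2(I)$ be the cone of non-decreasing functions. The map $x\mapsto\mathscr L(x):=\mathrm{Leb}\circ x^{-1}$ is an isometry from $\cU$ onto $\mathcal P_2(\R)$ equipped with the Wasserstein distance $\mathscr W_2$. Test functions are the restrictions to $I$ of smooth, even, $2$-periodic functions. We write $\heat$ for the Neumann heat semigroup on $I$.

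\step{Probabilistic set-up.}
A set-up is a filtered probability space satisfying the usual conditions, with independent $(\cF_t)$-Brownian motions $B=(B^k)_{k\ge0}$. We write $\E_t=\E[\,\cdot\,|\cF_t]$. With $e_0=1$ and $e_k(y)=\sqrt2\cos(k\pi y)$, we let
\[
W_t=\sum_{k\ge0}\lambda_kB^k_te_k,\qquad \lambda_k=(k\vee1)^{-\lambda},\qquad c_\lambda=\sum_{k\ge0}\lambda_k^2 .
\]

\step{Velocity fields.}
The norm $\|\cdot\|$ of $\cK$ is normalized so that $\phi$, $\phi'$ and $\phi''$ are bounded by $\|\phi\|$. A \emph{field} is a progressively measurable process $f$ with values in $\cK$ such that $\|f_t\|\le K$.

\subsection{Definition of a solution}

\begin{defi}\label{def:sol}
A continuous adapted process $(X_t)_{0\le t\le T}$ with values in $\cU$ solves the rearranged SHE driven by the field $f$ if, with probability one:
\begin{enumerate}
\item[(i)] $X_t\in H^1(I)$ for almost every $t$, and $\int_0^T\int_I\big((X_t')^2+\kappa/X_t'\big)\ud y\,\ud t<\infty$;
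\item[(ii)] for every non-decreasing test function $\varphi$, the following path is non-decreasing:
\[
\langle\eta_t,\varphi\rangle:=\langle X_t-X_0-W_t,\varphi\rangle+\int_0^t\Big(\int_I\beta(X_s')\varphi'\,\ud y-\langle f_s(X_s),\varphi\rangle\Big)\ud s ;
\]
\item[(iii)] for every $t\in[0,T]$,
\[
|X_t|^2=|X_0|^2+\int_0^t\big(2\kappa+c_\lambda-8|X_s'|^2+2\langle f_s(X_s),X_s\rangle\big)\ud s+2\int_0^t\langle X_s,\ud W_s\rangle .
\]
\end{enumerate}
It solves \eqref{eq:main} if this holds with $f_t=b(t,\mathscr L(X_t))$.
\end{defi}

Item (iii) expresses the orthogonality of $X$ and $\ud\eta$. The next statement is the only result on \eqref{eq:free} that we use, and it plays no role in the proof of uniqueness.

\begin{thm}[{\cite[Theorem 1]{DH}, \cite[Theorem 6.5]{DLP}}]\label{thm:free}
For every $\xi\in\cU$ and on every set-up, there is a solution driven by $f=0$ and starting from $\xi$.
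\end{thm}

In these references, orthogonality is formulated as $\E\int_0^t\heat X_s\cdot\ud\eta_s\to0$ when $\epsilon\to0$. For $\kappa=1/2$, it is also required that $\int_0^t\int_I(\heat X_s)'/X_s'\,\ud y\,\ud s\to t$ in $L^1(\PP)$. These conditions yield (iii) upon letting $\epsilon\to0$ in It\^o's formula for $|\heat X_t|^2$; see \cite[Proposition 2.4]{DH2} and \cite[Subsection 5.4]{DLP}. A bounded drift does not affect this computation, so our uniqueness result also covers solutions defined in that way.

\section{A scheme of ordered particles}\label{se:3}

\subsection{Definition of the scheme}
For $n\ge2$, let $H_n\subset L^2(I)$ be the space of step functions $x$ taking a constant value $x_i$ on each interval $(\frac{i-1}n,\frac in)$, and let $\Pi_n$ be the orthogonal projection onto $H_n$. Sums over $i$ run from $1$ to $n-1$ in this section. We set
\[
\nabla_ix=n(x_{i+1}-x_i),\qquad|\nabla x|^2=\frac1n\sum_i(\nabla_ix)^2,\qquad\cO_n=\{x\in H_n:x_1<\dots<x_n\}.
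\]
For $\psi\in H^1(I)$, we have
\begin{equation}\label{eq:hat}
\nabla_i\Pi_n\psi=\int_I\omega_i\psi',\qquad\text{where }\ \omega_i(y)=n(1-|ny-i|)_+,\quad\int_I\omega_i=1,\quad\frac1n\sum_i\omega_i\le1 .
\end{equation}
For $u>0$, let
\[
\Psi(u)=2u^2-\kappa\log u\ \ge u^2,\qquad\Psi_n(u)=\Psi(u)+\frac1{nu},\qquad\beta_n(u)=\Psi_n'(u)=\beta(u)-\frac1{nu^2}.
\]
The term $1/(nu)$ is a vanishing barrier that will prevent collisions. On $\cO_n$, we define a convex energy and the opposite of its gradient:
\[
\cE(x)=1+\frac1n\sum_i\Psi_n(\nabla_ix),\qquad\langle A(x),v\rangle=-\frac1n\sum_i\beta_n(\nabla_ix)\nabla_iv,\quad v\in H_n .
\]
The Hessian of $\cE$ is the quadratic form $\fa_x(v)=-\langle DA(x)v,v\rangle=\frac1n\sum_i\beta_n'(\nabla_ix)(\nabla_iv)^2$. The scheme driven by a field $f$ is
\begin{equation}\label{eq:scheme}
\ud Z_t=\big[A(Z_t)+f_t(Z_t)\big]\ud t+\Pi_n\ud W_t,\qquad Z_t\in\cO_n .
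\end{equation}
An initial condition $\xi\in\cU$ is discretized as $\xi^n:=\Pi_n(\xi+y/n)\in\cO_n$.

\begin{lemm}\label{le:elem}
For $x\in\cO_n$, $v\in H_n$ and $\phi\in\cK$,
\begin{gather}
\fa_x(v)\ge4|\nabla v|^2,\qquad\fa_x(\phi(x))\le4\|\phi\|^2\cE(x),\qquad|\langle A(x),v\rangle|\le2\sqrt{\cE(x)\fa_x(v)},\label{eq:a1}\\
|\langle A(x),\phi'(x)v\rangle|\le\|\phi\|\Big(2\sqrt{\cE(x)\fa_x(v)}+4\cE(x)|v|_\infty\Big).\label{eq:a2}
\end{gather}
Moreover, there is a linear map $\Gamma:H_n\to\ell^2$ such that $\Pi_n\sum_k\lambda_k(\Gamma v)_ke_k=v$ and
\begin{equation}\label{eq:CM}
|v|_*:=|\Gamma v|_{\ell^2}\le2|v|^{1-\lambda}\big(|v|^2+|\nabla v|^2\big)^{\lambda/2}.
\end{equation}
\end{lemm}

\begin{proof}
Put $u_i=\nabla_ix$. We have $\beta_n'\ge4$, $|\beta_n(u)|\le u\beta_n'(u)$ and $\frac1n\sum_iu_i^2\beta_n'(u_i)\le4\cE(x)$. We also have $|\nabla_i\phi(x)|\le\|\phi\|u_i$ and $|\nabla_i(\phi'(x)v)|\le\|\phi\|(|\nabla_iv|+|v|_\infty u_i)$. The Cauchy--Schwarz inequality then gives \eqref{eq:a1} and \eqref{eq:a2}.

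For $0\le k<n$, let $\tilde e_k\in H_n$ agree with $e_k$ at the midpoints of the intervals. These vectors form an orthonormal basis of $H_n$. Their discrete gradients are orthogonal, with $|\nabla\tilde e_k|=2n\sin(k\pi/2n)\ge k$. Furthermore, $\Pi_ne_k=s_k\tilde e_k$ with $s_k\in[2/\pi,1]$. We set $(\Gamma v)_k=\langle v,\tilde e_k\rangle/(s_k\lambda_k)$ for $k<n$ and $(\Gamma v)_k=0$ otherwise. H\"older's inequality gives \eqref{eq:CM}.
\end{proof}

\begin{lemm}\label{le:ode}
Let $w:[0,T]\to H_n$ be $\frac25$-H\"older continuous with $w_0=0$. Let $V:[0,T]\times\cO_n\to H_n$ be bounded, measurable, and Lipschitz continuous in $x$ uniformly in $t$. For every $x_0\in\cO_n$, the equation $x_t=x_0+\int_0^t[A(x_s)+V(s,x_s)]\ud s+w_t$ has a unique solution on $[0,T]$ with values in $\cO_n$.
\end{lemm}

\begin{proof}
Constants in this proof may depend on all the data. Consider the maximal solution. Choose $\bar x$ with gaps so large that $\bar x+w_t\in\cO_n$ for all $t$. Since $\cE$ is convex, $\frac{\ud}{\ud t}|x_t-\bar x-w_t|\le|A(\bar x+w_t)|+\sup|V|$. Hence $x$ is bounded, and it remains to bound $u_i=\nabla_ix$ from below.

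The drift of $u_i$ is $n^2[\beta_n(u_{i+1})-2\beta_n(u_i)+\beta_n(u_{i-1})]+\nabla_iV$, with the convention $\beta_n(u_0)=\beta_n(u_n)=0$. Let $z_i=i(n-i)$, so that $z_{i+1}-2z_i+z_{i-1}=-2$. Suppose that $\max_i(-\beta_n(u_i)/z_i)$ reaches a large value $M$, for the first time at $t_1$ and at the index $i$. Let $t_0$ be the last time before $t_1$ at which $-\beta_n(u_i)=M(z_i-\frac12)$. On $[t_0,t_1]$, the bracket above is at least $M$, and so is the drift of $u_i$. On the other hand, $u_i(t_0)-u_i(t_1)\ge cM^{-1/2}$, because $\beta_n(u)\sim-1/(nu^2)$ near $0$. Therefore
\[
cM^{-1/2}+M(t_1-t_0)\le C(t_1-t_0)^{2/5}\le M(t_1-t_0)+C'M^{-2/3},
\]
which is impossible for large $M$.
\end{proof}

The scheme is thus solved path by path, on any time interval and for all fields at once. In particular, the usual differentiability of ordinary differential equations with respect to initial data and parameters applies to it.

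\subsection{Estimates of the energy}

\begin{lemm}\label{le:energy}
Let $Z$ solve \eqref{eq:scheme} and let $T_0\le T$. Uniformly in $n$ and in the field:
\begin{enumerate}
\item[(i)] $\E\sup_{t\le T}|Z_t|^2+\E\int_0^T\cE(Z_t)\ud t\le C(1+\E|Z_0|^2)$;
\item[(ii)] $\E\int_0^{T_0}\cE(Z_t)^{5/3}\ud t\le CT_0\,\E[\cE(Z_0)^{5/3}]$;
\item[(iii)] if $Z_0=\xi^n$ with $\xi\in\cU\cap L^q(I)$ and $q>10$, then $\E\int_0^T\cE(Z_t)^{5/3}\ud t\le C_\xi$.
\end{enumerate}
\end{lemm}

\begin{proof}
By conditioning, we may assume that $Z_0$ is deterministic. We write $\cE_t=\cE(Z_t)$.

\step{First Step.}
Let $\bar x\in\cO_n$ and $c=(K^2+c_\lambda)/2$. By It\^o's formula and the convexity of $\cE$,
\[
\ud|Z_t-\bar x|^2+2\big(\cE_t-\cE(\bar x)-c\big)\ud t\le|Z_t-\bar x|^2\ud t+2\langle Z_t-\bar x,\ud W_t\rangle .
\]
The choice $\bar x=\Pi_ny$, together with the Burkholder--Davis--Gundy and Gronwall inequalities, gives (i). For stopping times $\sigma\le\sigma'\le T_0$, and for $\bar x$ either deterministic or equal to $Z_\sigma$, we also get
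\begin{equation}\label{eq:evi}
\E\int_\sigma^{\sigma'}\mathrm e^{-t}\big(\cE_t-\cE(\bar x)-c\big)\ud t\le\E|Z_\sigma-\bar x|^2 .
\end{equation}

\step{Second Step.}
For $M\ge1$, let $\varpi(M)=\inf\{|Z_0-\bar x|^2:\cE(\bar x)\le M\}$. Set $\sigma_0=0$ and
\[
\sigma_k'=T_0\wedge\inf\{t\ge\sigma_k:\cE_t\le M\},\qquad\sigma_{k+1}=T_0\wedge\inf\{t\ge\sigma_k':\cE_t\ge M+1\}.
\]
Within $[0,T_0)$, the union of the intervals $[\sigma_k,\sigma_k')$ contains $\{\cE_t>M+1\}$ and is contained in $\{\cE_t>M\}$. We apply \eqref{eq:evi} on each interval, with $\bar x=Z_{\sigma_k}$ for $k\ge1$ and with a competitor for $\varpi(M)$ for $k=0$. Summing over $k$ yields
\[
\E\int_0^{T_0}\mathrm e^{-t}(\cE_t-M-c-1)_+\ud t\le(c+1)\,\E\int_0^{T_0}\one_{\{\cE_t>M\}}\ud t+\varpi(M).
\]
We integrate this against $M^{-1/3}\ud M$ over $(M_0,\infty)$, for some $M_0\ge1$. On the left, we obtain at least a multiple of $\cE_t^{5/3}$ wherever $\cE_t\ge4(M_0+c+1)$. On the right, we obtain a multiple of $\cE_t^{2/3}$, which is integrable by (i) and can be absorbed by Young's inequality. Thus
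\begin{equation}\label{eq:53}
\E\int_0^{T_0}\cE_t^{5/3}\ud t\le CT_0M_0^{5/3}+C\int_{M_0}^\infty\varpi(M)M^{-1/3}\ud M .
\end{equation}
The choice $M_0=\cE(Z_0)$ gives (ii).

\step{Third Step.}
For $N\ge1$, put $\epsilon=N^{-q}$ and $\bar\xi=\mathrm e^{\epsilon^2\Delta}[(-N)\vee\xi\wedge N]\in\cU$. The truncated function is monotone, so its $k$-th cosine coefficient is at most $CN/k$ in absolute value. Hence $|\bar\xi'|^2\le CN^2/\epsilon$ and $|\bar\xi-\xi|^2\le CN^2\epsilon+C_\xi N^{2-q}$. By \eqref{eq:hat}, the vector $\bar x=\Pi_n(\bar\xi+(\epsilon+1/n)y)$ satisfies
\[
\cE(\bar x)\le CN^{q+2},\qquad|\xi^n-\bar x|^2\le C_\xi N^{2-q}.
\]
So $\varpi(M)\le C_\xi M^{-(q-2)/(q+2)}$ for $M\ge C$. Since $(q-2)/(q+2)>2/3$, item (iii) follows from \eqref{eq:53}.
\end{proof}

For $\xi\in\cU$, set $\cE_\infty(\xi)=1+\int_I\Psi(\xi')$ if $\xi\in H^1(I)$, and $\cE_\infty(\xi)=\infty$ otherwise. Then
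\begin{equation}\label{eq:gamma}
\cE(\xi^n)\le C\cE_\infty(\xi),\qquad\cE_\infty(\xi)\le\liminf_{n\to\infty}\cE(x^n)\quad\text{whenever }\cO_n\ni x^n\to\xi\text{ in }L^2(I).
\end{equation}
The first bound follows from $\Psi_n(u+1/n)\le C(1+\Psi(u))$, from \eqref{eq:hat} and from Jensen's inequality. For the second, interpolate $x^n$ linearly between the midpoints, and use the weak lower semicontinuity of $\int\Psi(\xi')$ in $H^1$ on compact subintervals of $I$.

\subsection{Convergence of the scheme}

\begin{prop}\label{prop:conv}
Let $X$ be a solution driven by a field $f$, with $X_0=\xi$ and $\E|\xi|^2<\infty$. Let $X^n$ solve \eqref{eq:scheme} with the same field and with $X^n_0=\xi^n$. Then $\sup_{t\le T}|X^n_t-X_t|\to0$ in probability.
\end{prop}

\begin{proof}
We omit the time index and write $u=X'$ and $v_i=\nabla_iX^n$. We call a process \emph{negligible} if it tends to $0$, uniformly on $[0,T]$ and in probability, as $n\to\infty$ and then $\epsilon\to0$.

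\step{First Step.}
We have $\langle A(X^n),\Pi_ny\rangle\ge\frac1n\sum_i(\frac1{nv_i^2}-4v_i)$. Testing \eqref{eq:scheme} against $\Pi_ny$ and using Lemma~\ref{le:energy}(i), we see that $\E\int_0^T\frac1n\sum_i\frac1{nv_i^2}\ud t$ is bounded in $n$. Since $\frac1{nv}\le n^{-1/2}(1+\frac1{nv^2})$, it follows that
\begin{equation}\label{eq:barrier}
\lim_{n\to\infty}\E\int_0^T\frac1n\sum_i\frac1{nv_i}\,\ud t=0 .
\end{equation}

\step{Second Step.}
We expand $\mathcal G=|X|^2-2\langle X,\heat X^n\rangle+|X^n|^2$. Let $p$ be the Dirichlet heat kernel of $I$ at time $\epsilon$, and set $p_i(y)=p(y,i/n)$ and $\tilde p_i(y)=\int_Ip(y,z)\omega_i(z)\ud z$. The test function $\varphi_i=\heat\one_{(i/n,1)}$ satisfies $\varphi_i'=p_i\ge0$. With $x_1$ the first coordinate of $X^n$, we have
\[
\heat X^n=x_1+\frac1n\sum_iv_i\varphi_i,\qquad\nabla_i\Pi_n\heat X=\int_I\tilde p_iu .
\]
Thus $\langle X,\heat X^n\rangle$ is a finite sum of products of real semimartingales. The reflection contributes a non-decreasing term to it, because $v_i>0$ and $\langle\eta,1\rangle=0$. Using Definition~\ref{def:sol}(iii), we obtain
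\[
\tfrac12\ud\mathcal G\le(\cT_1+\cT_2+\cT_3)\ud t+\langle\cT_4,\ud W\rangle,
\]
where
\begin{align*}
\cT_1&=\kappa-4|u|^2-\frac1n\sum_iv_i\beta_n(v_i)+\frac1n\sum_i\int_I\big(p_iv_i\beta(u)+\tilde p_iu\beta_n(v_i)\big),\\
\cT_2&=\langle X-\heat X^n,f(X)\rangle+\langle X^n-\heat X,f(X^n)\rangle,\\
\cT_3&=\tfrac12\sum_k\lambda_k^2\big(1+|\Pi_ne_k|^2-2\langle\heat e_k,\Pi_ne_k\rangle\big),\\
\cT_4&=(X-\Pi_n\heat X)+(X^n-\heat X^n).
\end{align*}

\step{Third Step.}
The three quantities $\int_Ip_i$, $\int_I\tilde p_i$ and $\frac1n\sum_i\tilde p_i$ are at most $1$, and $|p_i-\tilde p_i|_\infty\le C_\epsilon/n$. We use $2uv_i\le u^2+v_i^2$ and $p_iv_i/u+\tilde p_iu/v_i\ge2\sqrt{p_i\tilde p_i}$, and we discard the term $-\tilde p_iu/(nv_i^2)$. This gives
\[
\cT_1\le\frac{C_\epsilon}n|u|^2+2\kappa\Big(1-\frac1n\sum_i\int_I\sqrt{p_i\tilde p_i}\Big)+\frac1n\sum_i\frac1{nv_i}.
\]
The sum inside the parentheses tends to $\iint p$ as $n\to\infty$, and $\iint p\to1$ as $\epsilon\to0$. By \eqref{eq:barrier}, the time integral of the right-hand side is negligible.

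Next, $\cT_3$ is negligible by dominated convergence. Comparing $X^n$ with its piecewise linear interpolation, we get
\[
|X-\heat X|+|X^n-\heat X^n|+|\cT_4|\le C(\sqrt\epsilon+1/n)\big(|u|+|\nabla X^n|\big).
\]
By Lemma~\ref{le:energy}(i), the stochastic integral is therefore negligible. Moreover, $\cT_2\le K|X-X^n|^2$ up to a term with negligible time integral. Finally, $\mathcal G-|X-X^n|^2=2\langle X-\heat X,X^n\rangle$ is negligible, since the range of the path $X$ is compact in $L^2(I)$. Hence $|X_t-X^n_t|^2\le2K\int_0^t|X_s-X^n_s|^2\ud s$ up to a negligible process, and Gronwall's lemma concludes.
\end{proof}

\section{The derivative flow of the scheme}\label{se:4}

In this section, $n$ is fixed. We are given $L\ge\mathrm e$ and a map $F:[0,\infty)\times\cO_n\to\cK$ of class $\mathcal C^1$, with bounded derivatives, such that
\begin{equation}\label{eq:F}
\|F_t(x)\|\le K,\qquad\|DF_t(x)v\|\le L|v|,
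\end{equation}
where $D$ is the derivative in $x$. \emph{The constants $C$ depend neither on $n$ nor on $L$.}

With the feedback $f_t=F_t(Z_t)$, the scheme \eqref{eq:scheme} defines a Markov process. We denote its transition operators by $P^F_{r,s}$, and by $P_{s-r}$ when $F=0$. A \emph{tangent process} is a solution, with deterministic initial value, of the linearized equation
\begin{equation}\label{eq:tangent}
\dot\rho_t=DA(Z_t)\rho_t+\big(DF_t(Z_t)\rho_t\big)(Z_t)+f_t'(Z_t)\rho_t .
\end{equation}
It satisfies $|\rho_s|\le\mathrm e^{(L+K)(s-r)}|\rho_r|$ for $r\le s$. For any solution $Z$ of \eqref{eq:scheme}, we write $\cE_t=\cE(Z_t)$ and $\fa_t=\fa_{Z_t}$, and we define the clock
\[
\Lambda_t=\Lambda_t(Z):=\int_0^t\cE_s^{4/3}\ud s .
\]
Note that $\ud t\le\cE_t\,\ud t\le\ud\Lambda_t$.

\subsection{Integration by parts}

\begin{lemm}\label{le:bismut}
Let $G:\cO_n\to\cK$ be bounded and $\mathcal C^1$ with bounded derivative, and let $r<s\le r+1$. For every tangent process $\rho$ and every bounded, real-valued, progressively measurable process $a$,
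\begin{equation}\label{eq:bismut}
\E_r\Big[\Big(\int_r^sa_t\ud t\Big)DG(Z_s)\rho_s\Big]=\E_r\Big[G(Z_s)\int_r^sa_t\,\Gamma\rho_t\cdot\ud B_t\Big].
\end{equation}
Moreover,
\begin{equation}\label{eq:grad}
\|DP^F_{r,s}G(x)v\|\le C(s-r)^{-\gamma}\sup\|G\|\,|v| .
\end{equation}
\end{lemm}

\begin{proof}
Add the drift $\epsilon a_t\rho_t$ to the equation on $[r,s]$, and call $Z^\epsilon$ the solution. This amounts to shifting $B$ by $\epsilon\int a\Gamma\rho\,\ud t$. By Girsanov's theorem,
\[
\E_r\Big[G(Z^\epsilon_s)\exp\Big(-\epsilon\int_r^sa_t\Gamma\rho_t\cdot\ud B_t-\frac{\epsilon^2}2\int_r^sa_t^2|\rho_t|_*^2\ud t\Big)\Big]
\]
does not depend on $\epsilon$. The quotient $(Z_s^\epsilon-Z_s)/\epsilon$ is bounded, by the convexity of $\cE$, and it converges to $(\int_r^sa_t\ud t)\rho_s$. Differentiating at $\epsilon=0$ gives \eqref{eq:bismut}.

If $F=0$ and $\rho_r=v$, then $|\rho_t|^2+2\int_r^t\fa_{t'}(\rho_{t'})\ud t'=|v|^2$. By \eqref{eq:CM} and H\"older's inequality, $\int_r^s|\rho_t|_*^2\ud t\le C(s-r)^{1-\lambda}|v|^2$. The choice $a=1/(s-r)$ proves \eqref{eq:grad} in this case. Since $\cO_n$ is convex, the resulting Lipschitz bound extends by approximation to bounded continuous $G$.

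For general $F$, the function $w_t=P^F_{t,s}G$ has a bounded derivative in $x$. The noise is non-degenerate on $H_n$, so interior parabolic regularity shows that $w$, tested against any element of $\cK$, is a classical solution of the backward Kolmogorov equation. It\^o's formula along the driftless scheme gives
\[
w_r=P_{s-r}G+\int_r^sP_{t-r}[Dw_t\,V_t]\,\ud t,\qquad V_t(x):=F_t(x)(x),\quad|V_t|\le K .
\]
Hence the Lipschitz constant $l_r$ of $w_r$ satisfies $l_r\le C(s-r)^{-\gamma}\sup\|G\|+C\int_r^s(t-r)^{-\gamma}l_t\,\ud t$. As $\gamma<1$, the singular Gronwall lemma yields \eqref{eq:grad}.
\end{proof}

\subsection{Response to an oscillating velocity field}
The point of the next estimate is that $\dot h$ does not appear in it.

\begin{lemm}\label{le:remainder}
Let $Z$ solve \eqref{eq:scheme} with any field $f$. Let $h$ be an adapted process with Lipschitz paths in $\cK$, and let $\rho$ be an adapted solution of
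\[
\dot\rho_t=DA(Z_t)\rho_t+\dot h_t(Z_t)+\zeta_t ,
\]
where $\zeta$ is a bounded adapted process in $H_n$. Then $R_t:=\rho_t-h_t(Z_t)$ satisfies
\[
\ud|R_t|^2+\fa_t(R_t)\ud t\le C\big(\|h_t\|^2+|R_t|^2\big)\ud\Lambda_t+2|R_t||\zeta_t|\ud t+\ud M_t,
\]
where $M$ is a continuous local martingale with $\ud\langle M\rangle_t\le4\|h_t\|^2|R_t|^2\ud t$.
\end{lemm}

\begin{proof}
Let $Q=\sum_k\lambda_k^2(\Pi_ne_k)^2$, so that $|Q|_\infty\le2c_\lambda$. It\^o's formula, applied to each coordinate, gives
\[
\ud R=\Big[DA(Z)\big(R+h(Z)\big)+\zeta-h'(Z)\big(A(Z)+f(Z)\big)-\tfrac12h''(Z)Q\Big]\ud t-h'(Z)\Pi_n\ud W .
\]
Set $\ud M=-2\langle h'(Z)R,\ud W\rangle$. By \eqref{eq:a1} and \eqref{eq:a2}, and since $|R|\le\cE|R|_\infty$,
\[
\ud|R|^2\le\Big[-2\fa(R)+C\|h\|\big(\sqrt{\cE\fa(R)}+\cE|R|_\infty+\|h\|\big)+2|R||\zeta|\Big]\ud t+\ud M .
\]
We have $|R|_\infty^2\le|R|^2+2|R||\nabla R|$, hence $|R|_\infty\le|R|+|R|^{1/2}\fa(R)^{1/4}$. The claim follows from Young's inequality, in the forms
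\begin{align*}
C\|h\|\sqrt{\cE\fa(R)}&\le\tfrac12\fa(R)+C'\cE\|h\|^2,\\
C\|h\|\cE|R|^{1/2}\fa(R)^{1/4}&\le\tfrac12\fa(R)+C'\cE^{4/3}\|h\|^{4/3}|R|^{2/3}.\qedhere
\end{align*}
\end{proof}

\subsection{The time integral of the derivative of the drift}
The following lemma is the core of the proof.

\begin{lemm}\label{le:key}
Let $\theta\in(0,1]$, let $\rho$ be a tangent process, and let $\sigma\le\theta$ be a stopping time such that, almost surely,
\[
\sup_{t\le\sigma}|\rho_t|\le1,\qquad\int_0^\sigma|\rho_t|_*^{2/\lambda}\ud t\le\theta .
\]
Then
\[
\E\Big\|\int_0^\sigma DF_s(Z_s)\rho_s\,\ud s\Big\|^2\le C\big(\theta\log L+\theta^{1-\lambda}\big).
\]
\end{lemm}

\begin{proof}
For $0\le r\le s\le\theta$, consider the continuous martingales in $r$
\[
U^s_r=\E_r[F_s(Z_s)],\qquad m^s_r=\E_r[DF_s(Z_s)\rho_s]=D(P^F_{r,s}F_s)(Z_r)\rho_r .
\]
By \eqref{eq:grad} and \eqref{eq:F}, for $r\le\sigma\wedge s$,
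\begin{equation}\label{eq:crude}
\|m^s_r\|\le C(s-r)^{-\gamma},\qquad\|m^s_r\|\le L\mathrm e^{(L+K)(s-r)} .
\end{equation}

\step{First Step.}
We split the integral into scales. Let $J$ be the smallest integer with $2^{-J}\le L^{-2}$. Put $\tau_j=2^{-j}\theta$, $r_j=(s-\tau_j)_+$ for $0\le j\le J$, and $r_{J+1}=s$. With $d^s_j=m^s_{r_{j+1}\wedge\sigma}-m^s_{r_j\wedge\sigma}$, we have
\begin{equation}\label{eq:split}
\int_0^\sigma m^s_s\,\ud s=\int_0^\theta m^s_0\,\ud s-\int_\sigma^\theta m^s_\sigma\,\ud s+\sum_{j=0}^J\int_0^\theta d^s_j\,\ud s .
\end{equation}
By \eqref{eq:crude}, the first two terms on the right are bounded by $C\theta^{1-\gamma}=C\theta^{(1-\lambda)/2}$. The variable $d^s_j$ is $\cF_s$-measurable and centered given $\cF_{r_j}$. So $d^s_j$ and $d^{s'}_j$ are orthogonal when $|s-s'|\ge\tau_j$, and
\begin{equation}\label{eq:orth}
\E\Big\|\int_0^\theta d^s_j\,\ud s\Big\|^2\le2\tau_j\int_0^\theta\E\|d^s_j\|^2\ud s .
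\end{equation}
The variable $d^s_J$ vanishes unless $\sigma>r_J$, in which case \eqref{eq:crude} bounds it by $CL$. For $j=J$, the right-hand side of \eqref{eq:orth} is thus at most $C\theta$.

\step{Second Step.}
Let $j<J$. If $s\le\tau_{j+1}$, then $d^s_j=0$ and we set $V^s_j=0$. Otherwise, we put
\[
r=s-\tau_{j+1},\qquad r'=s-\tau_{j+2},\qquad V^s_j=\E_r\|U^s_{r'}-U^s_r\|^2 .
\]
The variable $d^s_j$ is obtained by centering $\one_{\{\sigma>r_j\}}m^s_{r\wedge\sigma}$ given $\cF_{r_j}$. By \eqref{eq:crude},
\[
\E\|d^s_j\|^2\le C\tau_j^{-2\gamma}\,\PP(r_j<\sigma\le r)+\E\big[\one_{\{\sigma>r\}}\|m^s_r\|^2\big].
\]
We apply \eqref{eq:bismut} with $G=F_s$ and $a_t=\tau_{j+2}^{-1}\one_{\{r<t\le r'\wedge\sigma\}}$. On $\{\sigma>r\}$, this gives
\[
m^s_r=\E_r\Big[\Big(1-\int_r^sa_t\ud t\Big)m^s_{r'\wedge\sigma}\Big]+\frac1{\tau_{j+2}}\E_r\Big[(U^s_{r'}-U^s_r)\int_r^{r'\wedge\sigma}\Gamma\rho_t\cdot\ud B_t\Big].
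\]
The factor $1-\int_r^sa_t\ud t$ lies in $[0,1]$ and vanishes unless $\sigma<r'$. Introduce the maximal function
\[
\mathcal M(s)=\sup_{\tau>0}\frac1\tau\int_{s-\tau}^s\one_{[0,\sigma]}(t)|\rho_t|_*^2\,\ud t .
\]
By \eqref{eq:crude} and the Cauchy--Schwarz inequality, on $\{\sigma>r\}$,
\[
\|m^s_r\|^2\le C\tau_j^{-2\gamma}\,\PP(\sigma<r'\,|\,\cF_r)+C\tau_j^{-1}V^s_j\,\E_r[\mathcal M(s)].
\]
Since $V^s_j$ is $\cF_r$-measurable and $2\gamma=1+\lambda$, we get
\[
\tau_j\E\|d^s_j\|^2\le C\tau_j^{-\lambda}\,\PP(s-\tau_j\le\sigma\le s)+C\E[V^s_j\mathcal M(s)].
\]
Integrating in $s$ and using \eqref{eq:orth}, we obtain
\begin{equation}\label{eq:scale}
\E\Big\|\int_0^\theta d^s_j\,\ud s\Big\|^2\le C\tau_j^{1-\lambda}+C\int_0^\theta\E[V^s_j\mathcal M(s)]\,\ud s .
\end{equation}

\step{Third Step.}
We sum over the scales. Let $\mathcal V(s)=\sum_{j<J}V^s_j$. For fixed $s$, the $V^s_j$ are the conditional variances of consecutive increments of the martingale $U^s$, which is bounded by $K$. Thus $V^s_j$ is $\cF_{r_{j+1}}$-measurable and $\E_{r_{j+1}}\sum_{i\ge j}V^s_i\le K^2$. Conditioning successively, we get, for every integer $k\ge1$,
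\[
\E[\mathcal V(s)^k]\le k!\sum_{j_1\le\dots\le j_k}\E[V^s_{j_1}\cdots V^s_{j_k}]\le k!\,K^{2k}.
\]
Since $1/\lambda>1$, the Hardy--Littlewood maximal inequality gives $\int_0^\theta\mathcal M(s)^{1/\lambda}\ud s\le C\theta$. By H\"older's inequality,
\[
\int_0^\theta\E[\mathcal V(s)\mathcal M(s)]\,\ud s\le C\theta^{1-\lambda}\theta^\lambda=C\theta .
\]
We take square roots in \eqref{eq:scale}, sum over $j<J$, and apply the Cauchy--Schwarz inequality to the sum of the last terms. The $L^2(\PP)$-norm of $\sum_{j<J}\int_0^\theta d^s_j\,\ud s$ is then at most $C\theta^{(1-\lambda)/2}+C\sqrt{J\theta}$. As $J\le C\log L$, the result follows from \eqref{eq:split}.
\end{proof}

\subsection{Logarithmic growth rate}

\begin{prop}\label{prop:growth}
There is a constant $C_0\ge1$, depending only on $\lambda$, $K$ and $T$, with the following property. For every $\delta\in(0,1]$ and every tangent process $\rho$, with $\sigma=\inf\{t:\Lambda_t\ge\delta\}$,
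\[
\E\int_0^\sigma\big(|\rho_t|^2+\fa_t(\rho_t)\big)\ud t\le C\,L^{C_0\delta}(\log L)\,|\rho_0|^2 .
\]
\end{prop}

\begin{proof}
We may assume $\rho_0\ne0$, so that $\rho$ never vanishes. Equation \eqref{eq:tangent} has the form required by Lemma~\ref{le:remainder}, with $h_t=\int_0^tDF_s(Z_s)\rho_s\ud s$ and $|\zeta|\le K|\rho|\le K(\|h\|+|R|)$. Let $\theta=c/\log L$, where $c\in(0,1]$ will be chosen below, and set
\[
\cN_t^2=\|h_t\|^2+\theta^{-\lambda}\Big(|R_t|^2+\int_0^t\fa_s(R_s)\ud s\Big).
\]
Let $\sigma_0=0$, and let $\sigma_{k+1}$ be the first time after $\sigma_k$ at which $\Lambda_t=\Lambda_{\sigma_k}+\theta$ or $\cN_t=2\cN_{\sigma_k}$. Let $D_k$ be the event $\{\cN_{\sigma_{k+1}}=2\cN_{\sigma_k}\}$.

\step{First Step.}
We show that $\PP(D_k\,|\,\cF_{\sigma_k})\le1/7$ if $c$ is small. We work conditionally on $\cF_{\sigma_k}$, using the strong Markov property. By linearity, we may assume that $\cN_{\sigma_k}=1$. On $[\sigma_k,\sigma_{k+1}]$, which has length at most $\theta$, we then have
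\[
\|h\|\le2,\qquad|R|^2\le4\theta^\lambda,\qquad\int\fa(R)\,\ud t\le4\theta^\lambda,\qquad\int\cE\,\ud t\le\theta .
\]
In particular, $|\rho|\le4$. Applying \eqref{eq:CM} and \eqref{eq:a1} to $h(Z)$ and to $R$, we find
\[
\int_{\sigma_k}^{\sigma_{k+1}}|\rho|_*^{2/\lambda}\ud t\le C\int_{\sigma_k}^{\sigma_{k+1}}\Big(\cE+|R|^{2(1-\lambda)/\lambda}\big(|R|^2+\fa(R)\big)\Big)\ud t\le C\theta .
\]
Lemma~\ref{le:key} thus applies to $\rho/C$ from time $\sigma_k$, and yields
\[
\E\|h_{\sigma_{k+1}}-h_{\sigma_k}\|\le C\big(\sqrt c+\theta^{(1-\lambda)/2}\big).
\]
By Lemma~\ref{le:remainder}, the second term of $\cN^2$ increases by at most $C\theta^{1-\lambda}+\theta^{-\lambda}|M_{\sigma_{k+1}}-M_{\sigma_k}|$, and $\E|M_{\sigma_{k+1}}-M_{\sigma_k}|\le C\theta^{(1+\lambda)/2}$. Since $\theta\le c$, we obtain
\[
3\,\PP(D_k)\le\E\big(\cN_{\sigma_{k+1}}^2-1\big)_+\le Cc^{(1-\lambda)/2}.
\]
We fix $c$ so that the right-hand side is at most $3/7$.

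\step{Second Step.}
Let $N=\lceil\delta/\theta\rceil$, and let $\nu$ be the smallest integer such that $N$ of the events $D_0,\dots,D_{\nu-1}$ fail. Each failure advances the clock by $\theta$. Hence $\sup_{t\le\sigma}\cN_t^2\le4^\nu\cN_0^2$. By the first step, the products $\prod_{j<k}(8^{\one_{D_j}}/2)$ form a supermartingale. They are at least $4^k8^{-N}$ for $k\le\nu$. By optional stopping and monotone convergence,
\[
\E[4^\nu]\le8^N\le8L^{C_0\delta},\qquad C_0=(\log8)/c .
\]
Finally, $\cN_0^2=\theta^{-\lambda}|\rho_0|^2$, and \eqref{eq:a1} gives $\int_0^\sigma(|\rho|^2+\fa(\rho))\ud t\le C\sup_{t\le\sigma}\cN_t^2$.
\end{proof}

\section{Rearranged SHE with a measurable drift}\label{se:5}

From now on, $b$ satisfies \eqref{eq:B} and $K\ge3\sup\|b\|$.

\subsection{Pathwise uniqueness}
We first bound the probability that two solutions separate in a short time.

\begin{prop}\label{prop:local}
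Let $X$ and $Y$ solve \eqref{eq:main} on the same set-up, with $X_0=Y_0=\xi$ and $\E|\xi|^2<\infty$. Let $T_0\le1\wedge T$. Assume that $\E\int_0^{T_0}\cE(Z_t)^{5/3}\ud t\le\mathsf A<\infty$ for every $n$ and every solution $Z$ of \eqref{eq:scheme} starting from $\xi^n$, whatever the field. Then
\[
\PP\big(X_t\ne Y_t\text{ for some }t\le T_0\big)\le CT_0^{1/4}\mathsf A .
\]
\end{prop}

\begin{proof}
Let $\mathsf d$ be the distance in $L^2([0,T_0];L^2(I))$. Fix $\epsilon>0$ and a large integer $m$, and set
\[
\ell=T_0/m,\qquad t_i=i\ell,\qquad\tau=\ell^{1/\gamma}\le\ell .
\]

\step{First Step.}
We construct a reference process. Let $f_t=b(t,\mathscr L(X_t))$ for $t\le T_0$ and $f_t=0$ afterwards. Let $X^n$ solve \eqref{eq:scheme} from $\xi^n$ with this field, and define $Y^n$ likewise from $Y$. Choose a $\mathcal C^1$ map $G:[0,\infty)\times L^2(I)\to\cK$ with bounded derivatives, such that $\|G\|\le K/3$ and
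\[
\E\int_0^{T_0}\Big(\|b(t,\mathscr L(X_t))-G_t(X_t)\|^2+\|b(t,\mathscr L(Y_t))-G_t(Y_t)\|^2\Big)\ud t<\tau .
\]
To obtain $G$, approximate $b$ by a continuous map in $L^2$ of the occupation measures, project its values onto the ball of radius $K/3$, compose with a finite-rank projection of $L^2(I)$, and mollify. By Proposition~\ref{prop:conv}, for all large $n$,
\begin{equation}\label{eq:approx}
\E\int_0^{T_0}\|f_t-G_t(X^n_t)\|^2\ud t\le\tau,
\end{equation}
and the same holds for $Y^n$. For such an $n$, let
\[
F_t:=P_\tau G_{t+\tau}.
\]
By \eqref{eq:grad}, $F$ satisfies the assumptions of Section~\ref{se:4} with $L=C\tau^{-\gamma}=C/\ell$, whatever the size of the derivatives of $G$. Let $\bar Z$ solve \eqref{eq:scheme} from $\xi^n$ with the feedback $F$. We shall compare $X^n$ with $\bar Z$; the same argument compares $Y^n$ with $\bar Z$.

\step{Second Step.}
Let $g_t=f_t-F_t(X^n_t)$, and $h^i_t=\int_{t_i}^tg_s\ud s$ for $t\in[t_i,t_{i+1}]$. We claim that
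\begin{equation}\label{eq:consist}
\E\sup_{t_i\le t\le t_{i+1}}\|h^i_t\|^2\le C\ell^2\tau^{2(1-\gamma)/3}.
\end{equation}
With $\mathsf G_s=G_s(X^n_s)$, we write
\[
g_s=(f_s-\mathsf G_s)+(\mathsf G_s-\mathsf G_{s+\tau})+(\mathsf G_{s+\tau}-\E_s\mathsf G_{s+\tau})+\big(\E_s\mathsf G_{s+\tau}-P_\tau G_{s+\tau}(X^n_s)\big),
\]
and we estimate in $L^2(\PP)$ the integral of each term over $[t_i,t]$. The first is at most $\sqrt{\ell\tau}$, by \eqref{eq:approx}. The second telescopes and is at most $C\tau$. The third is at most $C\sqrt{\ell\tau}$, by orthogonality as in \eqref{eq:orth}. By It\^o's formula, the fourth integrand equals
\[
\E_s\int_s^{s+\tau}D(P_{s+\tau-r}G_{s+\tau})(X^n_r)\,f_r(X^n_r)\,\ud r ,
\]
whose norm is at most $C\tau^{1-\gamma}$ by \eqref{eq:grad}. As $\tau/\ell=\tau^{1-\gamma}$, we obtain $\E\|h^i_t\|^2\le C\ell^2\tau^{1-\gamma}$. The path $h^i$ is $K$-Lipschitz and starts from $0$, so $\sup_t\|h^i_t\|^3\le C\int_{t_i}^{t_{i+1}}\|h^i_t\|^2\ud t$. Taking expectations and using Jensen's inequality gives \eqref{eq:consist}.

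\step{Third Step.}
We connect $\bar Z$ to $X^n$. For $0\le i<m$ and $\alpha\in[0,1]$, let $Z=Z^{i,\alpha}$ solve \eqref{eq:scheme} from $\xi^n$ with the field
\[
F_t(Z_t)+\big(\one_{\{t\le t_i\}}+\alpha\one_{\{t_i<t\le t_{i+1}\}}\big)g_t,
\]
which is bounded by $K$. By uniqueness in Lemma~\ref{le:ode}, on $[0,T_0]$,
\[
Z^{0,0}=\bar Z,\qquad Z^{i,1}=Z^{i+1,0},\qquad Z^{m-1,1}=X^n .
\]
Let $\rho=\partial_\alpha Z^{i,\alpha}$, $\delta=(1-\gamma)/(6C_0)$ and $\sigma=T_0\wedge\inf\{t:\Lambda_t(Z)\ge\delta\}$.

The process $\rho$ vanishes on $[0,t_i]$. On $[t_i,t_{i+1}]$, it satisfies the equation of Lemma~\ref{le:remainder} with $h=h^i$ and $|\zeta|\le(L+K)|\rho|$. Hence
\[
\ud|R|^2+\big(|R|^2+\fa(R)\big)\ud t\le C\big(\|h^i\|^2+|R|^2\big)(\ud\Lambda_t+L\,\ud t)+\ud M .
\]
On $[t_i\wedge\sigma,t_{i+1}\wedge\sigma]$, the clock $\Lambda_t+Lt$ increases by at most $\delta+L\ell\le C$. We multiply by the corresponding exponential weight, take expectations, and use \eqref{eq:a1} for $h^i(Z)$. This gives
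\[
\E\Big[|\rho_{t_{i+1}\wedge\sigma}|^2+\int_0^{t_{i+1}\wedge\sigma}\big(|\rho|^2+\fa(\rho)\big)\ud t\Big]\le C\,\E\sup_t\|h^i_t\|^2 .
\]
After $t_{i+1}$, and conditionally on $\cF_{t_{i+1}}$, the process $\rho$ is a tangent process for the feedback $F$. We apply Proposition~\ref{prop:growth} on the event $\{\sigma>t_{i+1}\}$. By \eqref{eq:consist} and the choice of $\delta$,
\begin{equation}\label{eq:rho}
\E\int_0^\sigma\big(|\rho|^2+\fa(\rho)\big)\ud t\le C\ell^2\tau^{2(1-\gamma)/3}L^{C_0\delta}\log L\le C\ell^2\tau^{(1-\gamma)/3}.
\end{equation}

\step{Fourth Step.}
The time $\sigma$ depends on $(i,\alpha)$, so we sum these bounds through a cut-off. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[0,\delta/2]$ and to $0$ on $[\delta,\infty)$. Put
\[
\Theta(Z)=\chi\big(\Lambda_{T_0}(Z)\big)\big(1-\mathsf d(Z,X^n)/\epsilon\big)_+ .
\]
Almost surely, $\alpha\mapsto\Theta(Z^{i,\alpha})$ is Lipschitz continuous. Its derivative vanishes almost everywhere on $\{\Lambda_{T_0}\ge\delta\}$, and $\sigma=T_0$ outside this set. By \eqref{eq:a1},
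\[
|\partial_\alpha\Lambda_{T_0}|\le\frac43\int_0^{T_0}\cE^{1/3}|\langle A(Z),\rho\rangle|\,\ud t\le\frac83\Big(\int_0^{T_0}\cE^{5/3}\ud t\Big)^{1/2}\Big(\int_0^{T_0}\fa(\rho)\,\ud t\Big)^{1/2}.
\]
The Cauchy--Schwarz inequality and \eqref{eq:rho} then give $\E|\partial_\alpha\Theta(Z^{i,\alpha})|\le C(\epsilon^{-1}+\mathsf A^{1/2})\ell\tau^{(1-\gamma)/6}$. Integrating in $\alpha$ and summing over $i$, we get
\[
\E|\Theta(X^n)-\Theta(\bar Z)|\le C(\epsilon^{-1}+\mathsf A^{1/2})\tau^{(1-\gamma)/6}.
\]
Now $\Theta(\bar Z)\le1-1\wedge(\mathsf d(\bar Z,X^n)/\epsilon)$. By the Markov and H\"older inequalities,
\[
1-\E\Theta(X^n)\le\PP\big(\Lambda_{T_0}(X^n)>\delta/2\big)\le C\,\E\big[\Lambda_{T_0}(X^n)^{5/4}\big]\le CT_0^{1/4}\mathsf A .
\]
This bounds $\E[1\wedge(\mathsf d(\bar Z,X^n)/\epsilon)]$. Adding the same bound for $Y^n$, we obtain
\[
\E\big[1\wedge(\mathsf d(X^n,Y^n)/\epsilon)\big]\le CT_0^{1/4}\mathsf A+C(\epsilon^{-1}+\mathsf A^{1/2})\tau^{(1-\gamma)/6}.
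\]
We let $n\to\infty$, using Proposition~\ref{prop:conv}, then $m\to\infty$, and finally $\epsilon\to0$. Since $X$ and $Y$ are continuous, the result follows.
\end{proof}

\begin{prop}\label{prop:unique}
Let $\xi\in\cU\cap L^q(I)$ with $q>10$. Two solutions of \eqref{eq:main} defined on the same set-up and starting from $\xi$ are indistinguishable.
\end{prop}

\begin{proof}
Call them $X$ and $Y$. By Proposition~\ref{prop:conv}, Lemma~\ref{le:energy}, \eqref{eq:gamma} and Fatou's lemma, $\E\sup_t|X_t|^2<\infty$, and the function $\mathsf e(t):=\E[\cE_\infty(X_t)^{5/3}]$ satisfies $\int_0^T\mathsf e(t)\ud t\le C_\xi$.

Fix $T_0\le1\wedge T$. By Proposition~\ref{prop:local} and Lemma~\ref{le:energy}(iii), the probability that $X$ and $Y$ separate before $T_0$ is at most $C_\xi T_0^{1/4}$. For $t<T$, we also apply Proposition~\ref{prop:local} from time $t$, under $\PP$ conditioned on $\{X_t=Y_t\}$ when this event has positive probability. By Lemma~\ref{le:energy}(ii) and \eqref{eq:gamma},
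\[
\PP\big(X_t=Y_t,\ X_s\ne Y_s\text{ for some }s\in[t,(t+T_0)\wedge T]\big)\le CT_0^{5/4}\mathsf e(t).
\]
Thus, for every $s\in(0,T_0)$,
\[
\PP(X\ne Y)\le C_\xi T_0^{1/4}+CT_0^{5/4}\sum_{k\ge0:\ s+kT_0<T}\mathsf e(s+kT_0).
\]
Averaging over $s$ gives $\PP(X\ne Y)\le C_\xi T_0^{1/4}$, and $T_0$ is arbitrarily small.
\end{proof}

\subsection{Strong existence and stability}
We can now state and prove the main result.

\begin{thm}\label{thm:main}
Let $\kappa\in\{0,1/2\}$, $\lambda\in(1/2,1)$ and $T>0$. Let $\cK$ be a separable Hilbert space continuously embedded in $\mathcal C^2_b(\R)$, and let $b:[0,T]\times\mathcal P_2(\R)\to\cK$ be bounded and Borel. Let $\mu_0$ be a probability measure on $\R$ with a finite moment of some order $q>10$, and let $\xi$ be its quantile function.

Then, on every probabilistic set-up, equation \eqref{eq:main} has a solution starting from $\xi$, in the sense of Definition~\ref{def:sol}. This solution is unique up to indistinguishability, and it is adapted to the completed filtration of $W$.
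\end{thm}

\begin{proof}
Let $X^0$ be the driftless solution of Theorem~\ref{thm:free}. Set $V_t=b(t,\mathscr L(X^0_t))(X^0_t)$ and $\psi_t=(\lambda_k^{-1}\langle V_t,e_k\rangle)_{k\ge0}$. Since $\lambda<1$,
\begin{equation}\label{eq:psi}
|\psi_t|_{\ell^2}^2\le|V_t|^2+|V_t'|^2\le\|b(t,\mathscr L(X^0_t))\|^2\big(1+|(X^0_t)'|^2\big).
\end{equation}
Let $\Xi$ be the stochastic exponential of $\int\psi\cdot\ud B$, and let $\sigma_N$ be the first time at which $\int_0^t|\psi_s|_{\ell^2}^2\ud s=N$. Under $\PP^N=\Xi_{T\wedge\sigma_N}\PP$, the process $X^0$ is a solution driven by the field $b(t,\mathscr L(X^0_t))\one_{\{t\le\sigma_N\}}$ and by the shifted noise. Definition~\ref{def:sol}(iii) bounds the $\PP^N$-expectation of $\int_0^T|(X^0_t)'|^2\ud t$, uniformly in $N$. Therefore
\[
\E[\Xi_T]\ge\PP^N(\sigma_N>T)\ge1-C_\xi/N,
\]
and $\Xi_T\PP$ is a probability measure. Under it, $X^0$ solves \eqref{eq:main} with the noise $W-\int_0^\cdot V_s\ud s$.

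We thus have weak existence, and pathwise uniqueness by Proposition~\ref{prop:unique}. By the Yamada--Watanabe theorem in the general form of \cite[Theorem 1.5]{Kurtz}, these two properties imply that the solution is a measurable, non-anticipative function $\Phi(W)$ of its noise, with $\Phi$ independent of the set-up. The process $\Phi(W)$ is then a solution on every set-up.
\end{proof}

\begin{cor}\label{cor:stab}
In the setting of Theorem~\ref{thm:main}, let $(b^k)_{k\ge1}$ be uniformly bounded Borel maps such that $b^k(t,\mu)\to b(t,\mu)$ in $\cK$ for every $(t,\mu)$. Let $X^k$ and $X$ be the corresponding solutions, with the same noise and the same initial law. Then $\sup_{t\le T}\mathscr W_2(\mathscr L(X^k_t),\mathscr L(X_t))\to0$ in probability.
\end{cor}

\begin{proof}
Define $V^k$ and $\Xi^k$ from $b^k$ as in the previous proof. By \eqref{eq:psi} applied to $b^k-b$ and by dominated convergence, $\Xi^k_T\to\Xi_T$ in probability. These variables are non-negative with mean one, so the convergence holds in $L^1(\PP)$. The law of $(X^k,W)$ is that of $(X^0,W-\int_0^\cdot V^k_s\ud s)$ under $\Xi^k_T\PP$. Hence $(X^k,W)$ converges in law to $(\Phi(W),W)$ in $\mathcal C([0,T];L^2(I))^2$. For every continuous map $\tilde\Phi$ of this path space into itself, it follows that
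\[
\lim_{k\to\infty}\E\Big[1\wedge\sup_{t\le T}|X^k_t-\tilde\Phi(W)_t|\Big]=\E\Big[1\wedge\sup_{t\le T}|\Phi(W)_t-\tilde\Phi(W)_t|\Big].
\]
The right-hand side can be made arbitrarily small by the choice of $\tilde\Phi$, and the triangle inequality concludes.
\end{proof}

\end{document}
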